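# Simply connected Lagrangians in complex Grassmannians

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A theorem of Seidel says that complex projective space has no simply connected Lagrangian submanifold [Se]. Some other Grassmannians do have one, namely a quaternionic Grassmannian. In this paper we determine which complex Grassmannians contain a simply connected spin Lagrangian, and we compute the rational cohomology ring and the homology class of every such Lagrangian.

Let $0<k<n$, and let $X=Gr(k,n)$ be the manifold of $k$-dimensional subspaces of $\mathbb C^n$. We give $X$ its $U(n)$-invariant Kähler form $\omega$, scaled so that a line has area $\pi$. Write $c_1,\dots,c_k$ for the Chern classes of the tautological subbundle $S$, and define homogeneous polynomials $h_i$ by $\sum h_i=(1+c_1+\dots+c_k)^{-1}$. Then
$$H^*(X;\mathbb Z)=\mathbb Z[c_1,\dots,c_k]/(h_{n-k+1},\dots,h_n).\tag{1}$$

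All Lagrangians are closed, connected and embedded. A Lagrangian $L\subset X$ is *relatively spin* if it is orientable and $w_2(L)$ is restricted from $X$; this includes all spin Lagrangians. The real Grassmannian $L_{\mathbb R}$ is a Lagrangian in $X$. When $k$ and $n$ are even, so is the set $L_{\mathbb H}$ of those $k$-planes that are quaternionic subspaces of $\mathbb C^n=\mathbb H^{n/2}$. It is $3$-connected, and
$$H^*(L_{\mathbb H};\mathbb Z)=H^*(X;\mathbb Z)/(c_1,c_3,\dots,c_{k-1}),\qquad \chi(L_{\mathbb H})=\binom{n/2}{k/2}.\tag{2}$$

Biran observed that in several closed symplectic manifolds a condition on $H_1(L)$ either excludes $L$ or determines all of its cohomology [Bi1]. For Grassmannians the following is known.

- If $k=1$, then $H^1(L;\mathbb Z/2n)\neq0$ for every $L$ ([Se], cf. [BCi]).
- A Lagrangian with $H_1(L;\mathbb Z)=0$ in an even-dimensional quadric, such as $Gr(2,4)$, is a mod $2$ homology sphere [BCo].
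- Piccirilli has recently shown that a Lagrangian in $Gr(2,2m)$ with $H_1(L;\mathbb Z/2m)=0$ is homeomorphic to $\mathbb{HP}^{m-1}$ [P].

These proofs use Floer cohomology. They depend on the minimal Maslov number, which is at most $2n$, being large compared with $\dim L=k(n-k)$. As soon as $(k-2)(n-k-2)\geq3$ we have $\dim L\geq 2n-1$, and the grading no longer prevents Floer cohomology from vanishing. We know of no earlier answer for general $k$ and $n$.

We treat all $k$ and $n$, under a weaker hypothesis. A *small disc* on $L$ is a nonconstant holomorphic disc in $X$, with boundary on $L$, whose area is at most $\pi/2$. There are no small discs if $L$ is simply connected, or if $H^1(L;\mathbb Z/2n)=0$, or if $L$ is monotone with minimal Maslov number greater than $n$. Our main result, Theorem 4.1, is this:

*If a relatively spin Lagrangian $L\subset Gr(k,n)$ has no small discs, then $k$ and $n$ are even, $L$ is simply connected, $[L]=\pm[L_{\mathbb H}]$, and restriction gives an isomorphism*
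$$H^*(X;F)/(c_1,c_3,\dots,c_{k-1})\;\cong\;H^*(L;F)\tag{3}$$
*for every field $F$ whose characteristic does not divide $n$.*

Thus $Gr(k,n)$ contains a simply connected spin Lagrangian exactly when $k$ and $n$ are even. It also follows that $Gr(2,4)$ is the only Grassmannian that contains a Lagrangian sphere of dimension at least two. The constant $\pi/2$ is best possible. For odd $n$ no spin hypothesis is needed. For even $n$ we do not know how to remove it in general, and we do not determine the torsion of $H^*(L)$ at primes dividing $n$. In these respects [P] says more when $k=2$.

We lift $L$ to a Lagrangian in the space of $n\times k$ matrices, as in [Bi2] for $k=1$ (see also [Sm]). A holomorphic disc of matrices that drops rank is divisible by a Blaschke factor. Dividing by it lowers the Maslov index by $2n$, much as removing a base point lowers the degree on the Quot schemes of quantum Schubert calculus [Be]. This exhibits a copy of $\mathbb{CP}^{k-1}$ inside an otherwise unknown moduli space of discs.

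In Section 3, the characteristic classes of that moduli space give derivations of the cohomology of the lift, and we evaluate them on this projective space. For earlier uses of discs as families of loops, see [Fu] and [EK]; for the Leibniz rule satisfied by disc counts, see [Bu]. We return from the lift to $L$ in Section 4. Floer cohomology is not used. The analysis consists of the standard compactness, transversality and orientation theorems for discs.

## 2. Removing a Blaschke factor

Let $V$ be the space of complex $n\times k$ matrices, with its complex structure $J_0$ and the forms
$$\lambda=\tfrac12\operatorname{Im}\operatorname{tr}(A^*dA),\qquad \omega_0=d\lambda .$$
The Stiefel manifold $W=\{A\in V: A^*A=I\}$ is a principal $U(k)$-bundle over $X$, and $\omega$ pulls back to $\omega_0|_W$. The preimage $P\subset W$ of a Lagrangian $L\subset X$ is therefore a Lagrangian in $V$. It has dimension $kn$ and is invariant under right multiplication by $U(k)$.

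The bundle $TP$ is the sum of the pullback of $TL$ and a trivial bundle. Since $W$ is $2$-connected, $P$ is spin whenever $L$ is relatively spin.

Let $\mathbb D$ be the closed unit disc. A *disc on $P$* is a smooth map $u:(\mathbb D,S^1)\to(V,P)$. Its area is $\int_{S^1}u^*\lambda$. For a line $\ell\subset\mathbb C^k$, with orthogonal projection $\Pi_\ell$, set
$$g_\ell(z)=I+(z-1)\Pi_\ell .\tag{4}$$
This matrix has determinant $z$, and it is unitary when $|z|=1$. For any loop $\gamma:S^1\to W$ we have
$$\int_{\gamma g_\ell}\lambda=\int_\gamma\lambda+\tfrac12\operatorname{Im}\int_{S^1}\operatorname{tr}(g_\ell^{-1}dg_\ell)=\int_\gamma\lambda+\pi .\tag{5}$$

The loops $z\mapsto Ag_\ell(z)$, for $A\in P$ and $\ell\in\mathbb{CP}^{k-1}$, all lie in one free homotopy class $\beta$ of loops in $P$. A disc with boundary in $\beta$ has area $\pi$. Its Maslov index is $2n$, because $T_{Ag}P=(T_AP)g$ and right multiplication by $g$ has determinant $(\det g)^n$ on $V$.

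Given $A\in P$ and $\ell\in\mathbb{CP}^{k-1}$, we consider holomorphic discs $u$ with boundary in $\beta$ such that
$$u(1)=A,\qquad u(0)|_\ell=0 .\tag{6}$$
The linearization of this problem is the operator
$$\xi\longmapsto\bigl(\bar\partial\xi,\ \xi(1),\ \xi(0)|_\ell\bigr)\in L^p\oplus T_AP\oplus\operatorname{Hom}(\ell,\mathbb C^n).\tag{7}$$
Here $p>2$, and $\xi\in W^{1,p}(\mathbb D,V)$ satisfies $\xi(z)\in T_{u(z)}P$ on $S^1$. By Riemann–Roch, (7) has index $(kn+2n)-kn-2n=0$. We call a solution *nondegenerate* if (7) is invertible. We use the same term for other almost complex structures, with the linearized Cauchy–Riemann operator in place of $\bar\partial$.

**Main Lemma.** (A) *If $u$ is a holomorphic disc on $P$ and $u(0)|_\ell=0$, then $u=vg_\ell$, where $v$ is a holomorphic disc on $P$ with $\operatorname{area}(v)=\operatorname{area}(u)-\pi$.*

(B) *The only holomorphic disc with boundary in $\beta$ that satisfies (6) is $Ag_\ell$, and it is nondegenerate.*

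*Proof:* We have $g_\ell(z)^{-1}=I+(z^{-1}-1)\Pi_\ell$. Since $u(0)\Pi_\ell=0$, the map $v=ug_\ell^{-1}$ has no pole. Its boundary lies in $P$ by invariance, and its area is given by (5). This proves (A).

In the situation of (B), $v$ has area zero, so it is constant, with value $v(1)=A$. It remains to show that (7) is injective at $u=Ag_\ell$. If $\xi$ is in the kernel, then $\eta=\xi g_\ell^{-1}$ is holomorphic for the same reason as before. Its boundary values lie in the fixed subspace $T_AP$. In the decomposition $V=T_AP\oplus iT_AP$, the second component of $\eta$ is harmonic and vanishes on $S^1$, so it is zero. Hence $\eta$ is constant, and $\eta(1)=0$ gives $\xi=0$. $\square$

For an almost complex structure $J$ on $V$, let $\mathcal N$ be the space of $J$-holomorphic discs on $P$ with boundary in $\beta$. Let $G$ be the group of automorphisms of $\mathbb D$ that fix $1$. It is contractible, and it acts simply transitively on the interior of $\mathbb D$. Set $\mathcal M=\mathcal N/G$.

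**Corollary 2.1.** *If $L$ has no small discs, there is an $\omega_0$-compatible $J$ with the following properties.*

(i) *$\mathcal M$ is a closed manifold of dimension $kn+2n-2$, and $\mathcal N\to\mathcal M$ is a principal $G$-bundle. If $L$ is relatively spin, $\mathcal M$ is orientable.*

(ii) *For each $A$ and $\ell$, exactly one $u\in\mathcal N$ satisfies (6). At this point the map*
$$\mathcal N\to P\times\operatorname{Hom}(\ell,\mathbb C^n),\qquad u\mapsto(u(1),u(0)|_\ell),$$
*is a local diffeomorphism.*

*Proof:* Suppose that $u$ is a nonconstant holomorphic disc on $P$ of area at most $\pi/2$. By (A), applied after a reparametrization, $u(z)$ has rank $k$ for every $z$. Its column span is then a holomorphic disc in $X$ with boundary on $L$. This disc lifts to the map $u(u^*u)^{-1/2}:\mathbb D\to W$, which has the same boundary as $u$. It therefore has the same area as $u$, and is a small disc. So no such $u$ exists.

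We use compatible structures $J$ that equal $J_0$ outside a fixed open ball containing $W$. By the maximum principle, all $J$-holomorphic discs on $P$ lie in the closure of the ball. There are no nonconstant $J$-holomorphic spheres, since $\omega_0$ is exact. By Gromov compactness for discs [Fr], $J_0$ has a $C^\infty$-neighborhood $\mathcal U$ in which no $J$ admits a nonconstant disc on $P$ of area at most $\pi/2$.

For $J\in\mathcal U$, the number $\pi$ is thus not a sum of the areas of two or more nonconstant discs. This has two consequences.

First, discs of area $\pi$ cannot bubble. If $J_\nu\to J\in\mathcal U$, any sequence of $J_\nu$-holomorphic discs of area $\pi$ has a subsequence that converges in $C^\infty$ after reparametrization.

Second, discs of area $\pi$ are simple. Indeed, by Lazzarini's theorem [La], the class of a nonconstant disc that is not simple is a sum of the classes of two or more nonconstant $J$-holomorphic discs.

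Simple discs are regular for generic $J$ (see [MS], [La]). So for generic $J\in\mathcal U$, the space $\mathcal N$ is a manifold of dimension $kn+2n$, on which $\operatorname{Aut}(\mathbb D)$ acts freely and properly with compact quotient. The space $\mathcal M$ is a circle bundle over this quotient. A spin structure on $P$ orients $\mathcal N$ ([FOOO], Chapter 8), and hence $\mathcal M$. This gives (i).

We finish by showing that, for every $J$ close enough to $J_0$, each problem (6) has exactly one solution, and that it is nondegenerate. For generic $J$ this is (ii). The pairs $(A,\ell)$ form a compact manifold. So by (B) and the implicit function theorem, for $J$ near $J_0$ there is exactly one solution in a neighborhood of $Ag_\ell$ of uniform size, and it is nondegenerate.

Suppose there were other solutions $u_\nu$, for data $(J_\nu,A_\nu,\ell_\nu)\to(J_0,A,\ell)$. After passing to a subsequence, $u_\nu\circ\phi_\nu$ converges to a disc $u$, for some $\phi_\nu\in\operatorname{Aut}(\mathbb D)$. At any limit point of $\phi_\nu^{-1}(0)$ the matrix $u$ has rank less than $k$, so this point is not on $S^1$. Hence the $\phi_\nu$ stay in a compact set, and a subsequence of the $u_\nu$ themselves converges. By (B) the limit is $Ag_\ell$, which is a contradiction. $\square$

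## 3. Derivations

We need two families of cohomology classes on $P$. The first is restricted from $W$. By [Bo],
$$H^*(W;\mathbb Z)=\Lambda(y_0,\dots,y_{k-1}),\qquad \deg y_j=2n-2j-1,\tag{8}$$
where $y_j$ transgresses to $\pm h_{n-j}$ in the fibration $W\to X\to BU(k)$.

The second consists of the classical higher Maslov classes. Set $N=kn$, and identify $V$ with $\mathbb C^N$ by listing the rows of a matrix. For $A\in P$, choose $B\in U(N)$ with $T_AP=B\mathbb R^N$, and put $\Gamma(A)=BB^t$. This does not depend on the choice of $B$. If $\rho(g)$ is the matrix of $A\mapsto Ag$, which consists of $n$ diagonal blocks equal to $g^t$, then
$$\Gamma(Ag)=\rho(g)\,\Gamma(A)\,\rho(g)^t .\tag{9}$$
For any unitary group, let $\alpha_j$ be the primitive class of degree $2j+1$ that transgresses to the Chern class $c_{j+1}$. We set
$$x_j=\Gamma^*\alpha_j\in H^{2j+1}(P;\mathbb Z),\qquad 0\le j<k .$$

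The pullback of $\alpha_j$ by a pointwise product of maps is the sum of its pullbacks, and transposition multiplies $\alpha_j$ by $(-1)^j$. Also, $\alpha_j$ has the value $\pm1$ on the cycle $S^1\times\mathbb{CP}^j\to U(k)$ given by $(z,\ell)\mapsto g_\ell(z)$ (see [SE], Chapter IV). It follows from (9) that, for even $j$ and any $A\in P$,
$$x_j\ \text{ has the value }\ \pm2n\ \text{ on the cycle }\ (z,\ell)\mapsto Ag_\ell(z),\quad (z,\ell)\in S^1\times\mathbb{CP}^j.\tag{10}$$

For a connected covering $L'\to L$, let $P'\to P$ be the induced covering. It is a principal $U(k)$-bundle over $L'$, so it is connected. We keep the names $x_j$ and $y_j$ for the pullbacks of these classes to $P'$.

**Proposition 3.1.** *Suppose $L$ has no small discs. Then $n$ is even.*

*Suppose also that $L$ is relatively spin and $2k\le n$. Then $k$ is even, $P'$ is compact for every connected covering $L'$, and*
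$$H^*(P';F)=\Lambda(x_0,x_2,\dots,x_{k-2},\,y_0,y_2,\dots,y_{k-2})$$
*for every field $F$ whose characteristic does not divide $n$.*

We prepare for this with three lemmas. A *derivation* of odd degree is a homogeneous linear map $D$ with $D(ab)=(Da)b+(-1)^{\deg a}a\,Db$.

**Lemma 1.** *Let $H=\bigoplus_{m\ge0}H^m$ be a graded commutative algebra over a field $F$, with $H^0=F$. Let $a_1,\dots,a_r$ be elements of square zero and of odd degrees $d_1<\dots<d_r$, and set $d=\sum d_i$. Suppose that for each $i$ there is a derivation $D_i$ of degree $-d_i$ with $D_ia_i\ne0$. Then $H^d\neq0$. If $H^m=0$ for all $m>d$, then $H=\Lambda(a_1,\dots,a_r)$.*

*Proof:* We may assume that $D_1a_1=1$. If $a_1b=0$, applying $D_1$ gives $b=a_1D_1b$. So multiplication by $a_1$ is an isomorphism from $H/a_1H$ onto $a_1H$. For $i>1$ we have $D_ia_1=0$ for reasons of degree, so $D_i$ descends to $H/a_1H$. By induction on $r$,
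$$H\cong\Lambda(a_1,\dots,a_r)\otimes H/(a_1,\dots,a_r)$$
as graded vector spaces. In particular $H^d\ne0$. If $H$ vanishes above degree $d$, the second factor is $F$. Then $H$ is generated by the $a_i$ and has dimension $2^r$. $\square$

**Lemma 2.** *Let $M$ and $Q$ be $F$-oriented manifolds without boundary, with $Q$ connected and $\dim M-\dim Q=2d$. Let $E:S^1\times M\to Q$ be a smooth map such that $e=E(1,\cdot)$ is proper. Each $\kappa\in H^{2j}(M;F)$, $0\le j\le d$, determines a derivation $D$ of $H^*(Q;F)$ of degree $-(2d-2j+1)$. If $a$ has degree $2d-2j+1$ and $A$ is a regular value of $e$, then*
$$Da=\pm\bigl\langle\kappa\cdot E^*a,\ [S^1\times e^{-1}(A)]\bigr\rangle .\tag{11}$$

*Proof:* Let $\theta$ generate $H^1(S^1)$. For $a\in H^*(Q;F)$, write $E^*a=e^*a+\theta\,a'$, with $a'\in H^*(M;F)$. Multiplying two such expressions gives
$$(ab)'=a'\,e^*b+(-1)^{\deg a}\,e^*a\;b' .$$
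Put $Da=e_!(\kappa a')$, where $e_!$ is the Gysin map. Both $\kappa$ and $e_!$ have even degree, so the projection formula shows that $D$ is a derivation. When $Da$ has degree zero, it is the value of $\kappa a'$ on a regular fiber. This is (11). $\square$

Assume now that $L$ has no small discs, and fix $J$ as in Corollary 2.1. Since $G$ is contractible, $\mathcal N\to\mathcal M$ has a smooth section $m\mapsto u_m$. Define
$$E:S^1\times\mathcal M\to P,\qquad E(z,m)=u_m(z).\tag{12}$$
Let $A$ be a regular value of $e=E(1,\cdot)$. The fiber $\mathcal M_A=e^{-1}(A)$ is a closed manifold of dimension $2n-2$.

**Lemma 3.** *Suppose $P$ and $\mathcal M$ are $F$-oriented, and let $0\le j<k$. There are a class $\eta_j\in H^{2n-2j-1}(W;\mathbb Z)$ and a map $f:\mathbb{CP}^j\to\mathcal M_A$ such that*
$$\bigl\langle\kappa\cdot E^*\eta_j,\ [S^1\times\mathcal M_A]\bigr\rangle=\pm\bigl\langle f^*\kappa,\ [\mathbb{CP}^j]\bigr\rangle\quad\text{for all }\kappa\in H^{2j}(\mathcal M;F),\tag{13}$$
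*and such that $f^*T\mathcal M$ is stably isomorphic, as a real bundle, to $\mathcal O(1)^{\oplus n}$.*

*Proof:* The bundle $\mathcal O(1)^{\oplus n}$ on $V\times\mathbb{CP}^j$ has fiber $\operatorname{Hom}(\ell,\mathbb C^n)$ at $(C,\ell)$. Its section $s(C,\ell)=C|_\ell$ has no zeros on $W\times\mathbb{CP}^j$, so it defines a relative Euler class
$$\varepsilon\in H^{2n}(V\times\mathbb{CP}^j,\ W\times\mathbb{CP}^j;\mathbb Z).$$
Integrating over $\mathbb{CP}^j$ gives a class in $H^{2n-2j}(V,W;\mathbb Z)$. Since $V$ is contractible, this is the coboundary of a unique class $\eta_j$ on $W$.

The map $E$ extends to $\mathbb D\times\mathcal M_A\to V$ by the formula in (12). Up to sign, the left side of (13) is therefore the value of $\kappa$ times the pullback of $\varepsilon$ on the relative fundamental class of $\mathbb D\times\mathcal M_A\times\mathbb{CP}^j$. This pullback is the relative Euler class of the section
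$$(z,m,\ell)\longmapsto u_m(z)|_\ell .\tag{14}$$

For $|z|<1$, let $\phi_z\in G$ be the element with $\phi_z(0)=z$. The map $(z,m)\mapsto u_m\circ\phi_z$ is a diffeomorphism from the interior of $\mathbb D\times\mathcal M_A$ onto $\{u\in\mathcal N:u(1)=A\}$. It turns (14) into $(u,\ell)\mapsto u(0)|_\ell$.

By Corollary 2.1(ii), for each $\ell$ the section (14) has exactly one zero $(z(\ell),f(\ell),\ell)$. Moreover, its derivative in the variables $(z,m)$ is an isomorphism
$$T_{z(\ell)}\mathbb D\oplus T_{f(\ell)}\mathcal M_A\longrightarrow\operatorname{Hom}(\ell,\mathbb C^n).\tag{15}$$
So the zero set is cut out transversally, and it is the graph of a smooth map on $\mathbb{CP}^j$. It is Poincaré dual to the relative Euler class, which proves (13). The last assertion follows from (15), because $\mathcal M_A$ has trivial normal bundle in $\mathcal M$. $\square$

We can now prove the proposition. Let $\zeta=c_1(\mathcal O(1))$. By Lemma 3,
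$$f^*w_2(\mathcal M)=n\zeta \bmod 2,\qquad f^*p_1(\mathcal M)=n\zeta^2 .\tag{16}$$
By (8), $\eta_j$ is an integer multiple of $y_j$ plus a sum of products of classes of positive degree. A derivation of degree $-\deg y_j$ kills each such product. So if it is nonzero on $\eta_j$, it is nonzero on $y_j$.

Suppose first that $n$ is odd, and take $F=\mathbb Z/2$. For $0\le j<k$, apply Lemma 2 to the family (12), with $\kappa=w_2(\mathcal M)^j$. By (11), (13) and (16), the resulting derivation takes $\eta_j$ to $n^j=1$. Lemma 1, applied to $y_0,\dots,y_{k-1}$, shows that $P$ has nonzero cohomology in degree
$$\sum_{j=0}^{k-1}(2n-2j-1)=k(2n-k)>kn=\dim P .$$
This is impossible, so $n$ is even.

Now let $L$ be relatively spin, let $2k\le n$, and let $F$ be a field in which $n\neq0$. Then $2n\neq0$ in $F$ as well. Loops in the class $\beta$ project to contractible loops in $L$, so all their lifts to $P'$ are closed. Hence (12) lifts to a map
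$$S^1\times(\mathcal M\times_PP')\to P'.$$
Its value at $z=1$ is the projection to $P'$, which is proper and has the same fibers as $e$.

For each even $j<k$ we obtain two derivations of $H^*(P';F)$ from Lemma 2.

- The lifted family, with $\kappa$ the pullback of $p_1(\mathcal M)^{j/2}$, gives a derivation that takes $\eta_j$ to $\pm n^{j/2}$. It is therefore nonzero on $y_j$.
- The family $(z,A,\ell)\mapsto Ag_\ell(z)$, with $M=P'\times\mathbb{CP}^j$ and $\kappa=1$, gives a derivation that takes $x_j$ to $\pm2n$, by (10).

Since $2k\le n$, every $x_i$ has smaller degree than every $y_j$. So Lemma 1 applies to the classes $x_j$ and $y_j$ with $j$ even. As $\deg x_j+\deg y_j=2n$, their degrees add up to
$$d=2n\lceil k/2\rceil .$$
Thus $H^d(P';F)\neq0$, while $\dim P'=kn$. It follows that $k$ is even and $d=kn$. A connected manifold with nonzero top cohomology is compact, and the last part of Lemma 1 gives the cohomology ring. $\square$

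**Example 1.** Take $k=3$ and $n=8$. Here $\dim L=15=2n-1$, so the grading would allow a Lagrangian sphere whose Floer cohomology is zero. Its lift $P$ would have dimension $24$. But the classes $x_0,x_2,y_2,y_0$ have degrees $1,5,11,15$, and they would force $H^{32}(P;\mathbb Q)\ne0$.

## 4. Rigidity

It remains to pass from $P$ to $L$, and to remove the condition $2k\le n$.

**Theorem 4.1.** *Let $L\subset Gr(k,n)$ be a Lagrangian with no small discs. Then $n$ is even. If $L$ is relatively spin, then $k$ is also even, and the following hold.*

(a) *For every field $F$ whose characteristic does not divide $n$, the restriction $H^*(X;F)\to H^*(L;F)$ is onto, with kernel $(c_1,c_3,\dots,c_{k-1})$.*

(b) *$L$ is simply connected.*

(c) *$[L]=\pm[L_{\mathbb H}]$ in $H_{k(n-k)}(X;\mathbb Z)$.*

*Proof:* Taking annihilators gives a holomorphic isometry $Gr(k,n)\cong Gr(n-k,n)$. It matches the quaternionic Grassmannians, when they exist. It also matches the ideals generated by the odd Chern classes, since each of these is generated by all classes of degree $2$ modulo $4$. Proposition 3.1 says that $n$ is even, so $k$ and $n-k$ have the same parity. We may therefore assume $2k\le n$, and then $k$ is even by the same proposition.

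Let $L'$ be a connected covering of $L$. The spectral sequence of the fibration $P'\to L'\to BU(k)$ begins with
$$E_2=R\otimes\Lambda(x_0,x_2,\dots,x_{k-2},\,y_0,y_2,\dots,y_{k-2}),\qquad R=F[c_1,\dots,c_k].$$
By naturality, $y_j$ transgresses to $\pm h_{n-j}$.

To find the transgression of $x_j$, recall the following fact. In the bundle of isometries between Hermitian bundles $\mathcal E$ and $\mathcal E'$ of rank $N$, the class $\alpha_j$ transgresses to $\pm(c_{j+1}(\mathcal E)-c_{j+1}(\mathcal E'))$. Indeed, in the universal case this difference vanishes on the total space, so it is the transgression of some class on the fiber. Restricting to $BU(N)\times\mathrm{pt}$ identifies that class with $\pm\alpha_j$.

Since $\rho(g)^t=\overline{\rho(g)}^{\,-1}$, equation (9) says that $\Gamma$ maps our fibration to the bundle of isometries between $S^{\oplus n}$ and its conjugate. So for even $j$, the class $x_j$ transgresses to
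$$\pm2c_{j+1}(S^{\oplus n})\equiv\pm2n\,c_{j+1}\pmod{(c_1,c_3,\dots,c_{j-1})}.\tag{17}$$

List the $k$ exterior generators by increasing degree as $a_1,\dots,a_k$, and let $t_1,\dots,t_k\in R$ be these transgressions. Each $h_i$ with $i$ odd lies in the ideal of the odd Chern classes. Hence (1), (2) and (17) give
$$R/(t_1,\dots,t_k)=H^*(X;F)/(c_1,c_3,\dots,c_{k-1})=H^*(L_{\mathbb H};F).\tag{18}$$
This ring is finite dimensional, so $t_1,\dots,t_k$ is a regular sequence. By induction on $i$, the differential that sends $a_i$ to $t_i$ replaces the page
$$R/(t_1,\dots,t_{i-1})\otimes\Lambda(a_i,\dots,a_k)\quad\text{by}\quad R/(t_1,\dots,t_i)\otimes\Lambda(a_{i+1},\dots,a_k),$$
and all other differentials vanish. Therefore $R\to H^*(L';F)$ is onto, and it identifies $H^*(L';F)$ with the ring (18). The case $L'=L$ is (a).

Now take $L'$ to be the universal covering, and $F=\mathbb Q$. By Proposition 3.1 the covering is finite. By (18), $\chi(L')=\chi(L_{\mathbb H})=\chi(L)$, and this number is not zero. So the covering has degree one, which is (b).

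By (a), the classes $[L]$ and $[L_{\mathbb H}]$ define nonzero linear forms on $H^{k(n-k)}(X;\mathbb Q)$ with the same kernel. So $[L]=t[L_{\mathbb H}]$ for some $t\in\mathbb Q$. An oriented Lagrangian whose dimension is divisible by $4$ has self-intersection number equal to its Euler characteristic. Hence $t^2=1$. Since $H_*(X;\mathbb Z)$ has no torsion, (c) follows. $\square$

By (c) and (2), any two relatively spin Lagrangians without small discs must meet. If they meet transversally, they do so in at least $\binom{n/2}{k/2}$ points.

**Corollary 4.2.** *The following conditions on $X=Gr(k,n)$ are equivalent.*

1. *$k$ and $n$ are even.*
2. *$X$ contains a simply connected spin Lagrangian.*
3. *$X$ contains a relatively spin Lagrangian with $H^1(L;\mathbb Z/2n)=0$.*
4. *$X$ contains a relatively spin monotone Lagrangian with minimal Maslov number greater than $n$.*

*If $n$ is odd, the Lagrangians in conditions 2, 3 and 4 do not exist even when the spin conditions are dropped.*

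*Proof:* Condition 1 implies 2, by the example $L_{\mathbb H}$. It is clear that 2 implies 3.

Suppose $H^1(L;\mathbb Z/2n)=0$. Then $H_1(L;\mathbb Z)$ is finite, of some order $m$ prime to $2n$. For $b\in H_2(X,L;\mathbb Z)$, the class $mb$ is $d$ times the class of a line, for some integer $d$. If $\mu$ denotes the Maslov index, then
$$m\,\omega(b)=\pi d,\qquad m\,\mu(b)=2nd .$$
So $m$ divides $d$, and $L$ is monotone with minimal Maslov number $2n$. Thus 3 implies 4.

The minimal Maslov number always divides $2n$, so in condition 4 it equals $2n$. By monotonicity the area of every disc is then a multiple of $\pi$, and there are no small discs. Theorem 4.1 gives condition 1, and also the last assertion. $\square$

**Corollary 4.3.** *If $Gr(k,n)$ contains a Lagrangian integral homology sphere of dimension at least two, then $(k,n)=(2,4)$.*

*Proof:* Such a manifold is spin and has $H_1=0$, so it has no small discs. By Theorem 4.1, $k$ and $n$ are even, and the sum of its Betti numbers is $\binom{n/2}{k/2}$. This equals $2$ only for $k=2$ and $n=4$. $\square$

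In that case $L_{\mathbb H}=\mathbb{HP}^1$ is indeed a sphere.

**Example 2.** The bound $\pi/2$ in the definition of a small disc cannot be lowered, for any $k$ and $n$. A disc with boundary on $L_{\mathbb R}$ and its complex conjugate together form a sphere. So every nonconstant holomorphic disc on $L_{\mathbb R}$ has area at least $\pi/2$. Yet $L_{\mathbb R}$ exists for all $k$ and $n$, and it is never simply connected.

For even $n$ it is also relatively spin. If $S_{\mathbb R}$ is its tautological bundle, then
$$TL_{\mathbb R}\oplus(S_{\mathbb R}\otimes S_{\mathbb R})\cong S_{\mathbb R}^{\oplus n}.$$
This shows that $w_1(L_{\mathbb R})=0$, and that $w_2(L_{\mathbb R})$ is a multiple of $w_1(S_{\mathbb R})^2$, which is the restriction of $c_1$ modulo $2$.

## References

[Be] A. Bertram, *Quantum Schubert calculus*, Adv. Math. 128 (1997), 289–305.

[Bi1] P. Biran, *Geometry of symplectic intersections*, Proc. ICM (Beijing, 2002), Vol. II, 241–255.

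[Bi2] P. Biran, *Lagrangian non-intersections*, Geom. Funct. Anal. 16 (2006), 279–326.

[BCi] P. Biran and K. Cieliebak, *Symplectic topology on subcritical manifolds*, Comment. Math. Helv. 76 (2001), 712–753.

[BCo] P. Biran and O. Cornea, *Rigidity and uniruling for Lagrangian submanifolds*, Geom. Topol. 13 (2009), 2881–2989.

[Bo] A. Borel, *Sur la cohomologie des espaces fibrés principaux et des espaces homogènes de groupes de Lie compacts*, Ann. of Math. 57 (1953), 115–207.

[Bu] L. Buhovsky, *The Maslov class of Lagrangian tori and quantum products in Floer cohomology*, J. Topol. Anal. 2 (2010), 57–75.

[EK] J. D. Evans and J. Kędra, *Remarks on monotone Lagrangians in $\mathbf C^n$*, arXiv:1110.0927.

[Fr] U. Frauenfelder, *Gromov convergence of pseudoholomorphic disks*, J. Fixed Point Theory Appl. 3 (2008), 215–271.

[Fu] K. Fukaya, *Application of Floer homology of Lagrangian submanifolds to symplectic topology*, in Morse Theoretic Methods in Nonlinear Analysis and in Symplectic Topology, Springer, 2006, 231–276.

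[FOOO] K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono, *Lagrangian Intersection Floer Theory: Anomaly and Obstruction*, Amer. Math. Soc. and International Press, 2009.

[La] L. Lazzarini, *Relative frames on $J$-holomorphic curves*, J. Fixed Point Theory Appl. 9 (2011), 213–256.

[MS] D. McDuff and D. Salamon, *$J$-holomorphic Curves and Symplectic Topology*, 2nd ed., Amer. Math. Soc., 2012.

[P] A. Piccirilli, *Graded quantum cohomology and Lagrangian branes*, arXiv:2612.38119.

[Se] P. Seidel, *Graded Lagrangian submanifolds*, Bull. Soc. Math. France 128 (2000), 103–149.

[Sm] J. Smith, *A monotone Lagrangian casebook*, arXiv:1905.04005.

[SE] N. E. Steenrod and D. B. A. Epstein, *Cohomology Operations*, Ann. of Math. Studies 50, Princeton Univ. Press, 1962.
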